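# Horizon-Free Minimax Rates for Stochastic Autoregressive Learning via Empirical Covers

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how many independent sequences of length $H$ are needed to learn the stochastic next-token model that generated them. This question underlies language modelling, learning from chains of thought, and imitation learning. For deterministic generators, the answer is now known to be independent of $H$. For stochastic generators in infinite classes, existing guarantees use covering numbers or the subgraph dimension of the sequence likelihood. Both can grow with $H$, even for softmax models with three parameters.

We determine the dependence on $H$. Every $d$-parameter model with log-concave likelihood can be learned from $n$ sequences to squared Hellinger error $O((d+\log(1/\delta))/n)$ with probability $1-\delta$, and this is optimal. The result covers linear softmax models with arbitrary features, weights, vocabulary and horizon, and it tolerates misspecification. Dimension alone does not suffice: over binary next-token classes of pseudo-dimension $d$, the worst-case minimax risk has order $\min\{1,d\log(2nH/d)/n\}$. The estimator also matters, since maximum likelihood can require $\Omega(H)$ sequences for a softmax model with two parameters.

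## 1 Introduction

An autoregressive model produces a sequence by sampling repeatedly from one conditional distribution, with each output becoming part of the next input. Errors can accumulate along the sequence, but a longer sequence also supplies more observations. Whether these two effects cancel is a basic question about next-token learning. The same question arises in imitation learning, where tokens are actions.

For *deterministic* generators they do cancel. Joshi et al. [14] bounded the number of sequences by the VC dimension of the next-token class times $\log H$. Hanneke, Mehalel and Moran [12] removed the dependence on $H$, and Li [16] obtained the optimal rate (see also [1]).

Language models, however, are *stochastic*. For a finite class $\mathcal F$, maximum likelihood has squared Hellinger error $O(\log|\mathcal F|/n)$ at every horizon [11]. The central infinite class is the linear softmax model
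$$
f_\theta(a\mid s)\ \propto\ \kappa(a\mid s)\exp\langle\theta,\phi(s,a)\rangle,\qquad \theta\in\mathbb R^d, \tag{1}
$$
with a known feature map $\phi$ and base model $\kappa$. Discretizing the parameter gives a rate of order $d\log(nHB)/n$, provided the logits are bounded by $B$ [11, 19]. Doron-Arad, Mehalel and Mossel [10] treat a logistic model through the subgraph dimension of its sequence likelihoods. For general features, neither approach can give a bound free of $H$ (Fact 1). To our knowledge, it has remained open whether such a bound holds, either for (1) or for general classes of finite dimension.

Our starting point is an idea of Bilodeau, Foster and Roy [6] for i.i.d. conditional density estimation. They use half of the sample to construct a finite Hellinger cover and the other half to aggregate over it, without ever estimating the covariate distribution.

**Contributions.** We show that the minimax rate for (1) is $d/n$ in the worst case over features, with no logarithmic factor and no dependence on the horizon, the vocabulary or any norm. The upper bound holds for every model with log-concave likelihood. For general classes of pseudo-dimension $d$, we show that a logarithm of the horizon is both sufficient and necessary, in contrast with the deterministic theory. We also show that the sample complexity of maximum likelihood can be linear in the horizon.

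The upper bound has three ingredients:

- a) an empirical cover built from the observed *likelihood values*, which has to approximate only the true law;
- b) Helly's theorem, which limits overfitting without any entropy bound;
- c) batching, which turns a constant-accuracy guarantee that is uniform in the horizon into the exact parametric rate.

**Organization.** Section 2 sets up the problem. Section 3 contains the results, the estimator and examples, and Section 4 proves the main theorems. Section 5 concerns maximum likelihood, Section 6 reviews earlier work, and Section 7 concludes. The remaining proofs are in the appendices.

## 2 Problem setting

### 2.1 Probability spaces and statistical assumptions

A *trajectory* is a sequence $z=(s_1,a_1,\dots,s_H,a_H)$ of states and actions. An *environment* specifies the law of each $s_h$ given the past. A *policy* $f(a\mid s)$ is a conditional density with respect to a fixed $\sigma$-finite measure $\lambda$ on actions. In the *autoregressive environment*, $s_1$ is a random prompt, actions are tokens from a finite vocabulary, and $s_{h+1}=(s_h,a_h)$.

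Let $\nu$ be the measure on trajectories obtained by alternating the kernels of the environment with $\lambda$. The law $P_f$ induced by $f$ has $\nu$-density
$$
p_f(z)=\prod_{h=1}^H f(a_h\mid s_h).
$$
The statistician can evaluate $p_f$ but does not know $\nu$. For a parametric family we write $p_\theta$ and $P_\theta$. Our main upper bound uses only the following two conditions.

**Assumption 1.** The set $\Theta\subseteq\mathbb R^d$ is nonempty, closed and convex. The map $(\theta,z)\mapsto p_\theta(z)\in[0,\infty)$ is measurable, and each $p_\theta$ is a probability density with respect to $\nu$. For each $z$, the map $\theta\mapsto p_\theta(z)$ is log-concave and upper semicontinuous.

**Assumption 2.** The observations are i.i.d. from a law $P$ that has a density $p$ with respect to $\nu$.

Assumption 2 allows the data to come from any history-dependent policy, inside or outside the model. We take the selections made by our estimators to be measurable. This is automatic when there are countably many trajectories.

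### 2.2 Estimation and risk

The loss is the squared Hellinger distance between trajectory laws,
$$
\mathsf h^2(P,Q)=\tfrac12\int(\sqrt p-\sqrt q)^2\,d\nu=1-\int\sqrt{pq}\,d\nu .
$$
We use the standard relations
$$
\mathsf h^2\le \mathrm{TV}\le\sqrt2\,\mathsf h,\qquad 1-\mathsf h^2(P^{\otimes m},Q^{\otimes m})=\bigl(1-\mathsf h^2(P,Q)\bigr)^m. \tag{2}
$$
For a policy class $\mathcal F$, the minimax risk from $n$ trajectories is
$$
\mathcal R_n(\mathcal F,H)=\inf_{\hat f}\ \sup_{\text{environments}}\ \sup_{f\in\mathcal F}\ \mathbb E\,\mathsf h^2(P_f,P_{\hat f}),
$$
where $\hat f$ may be any history-dependent policy.

**Additional notation.** We write $[k]=\{1,\dots,k\}$ and $\sigma(u)=1/(1+e^{-u})$. A binary policy is identified with the probability $f(s)$ that it assigns to the token $1$. The *pseudo-dimension* $\mathrm{Pdim}(\mathcal F)$, also called the subgraph dimension, is the VC dimension of the sets $\{(s,v):f(s)\ge v\}$ for $f\in\mathcal F$.

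**Asymptotic notation.** The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide only numerical constants.

## 3 Main results

### 3.1 Empirical covers

The cover in [6] approximates every member of the model on the observed covariates. Aggregation needs less than this. We say that a finite set $\mathcal C\subseteq\Theta$, computed from the data, *covers $P$ at scale $\varepsilon$* if $\mathsf h(P,P_\theta)\le\varepsilon$ for some $\theta\in\mathcal C$.

We will construct such a set with $\log|\mathcal C|\lesssim d$ and $\varepsilon^2\lesssim d/n$ whenever $P$ belongs to the model. A cover of the whole model, even at constant scale, may have to be arbitrarily larger.

### 3.2 Minimax upper and lower bounds

**Theorem 1 (Main upper bound).** *Under Assumptions 1 and 2, the estimator $\hat\theta\in\Theta$ of Section 3.3 has the following property. Given $n$ trajectories, for every $\delta\in(0,1)$, with probability at least $1-\delta$,*
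$$
\mathsf h^2(P,P_{\hat\theta})\ \lesssim\ \inf_{\theta\in\Theta}\mathsf h^2(P,P_\theta)+\frac{d+\log(1/\delta)}{n}.
$$
*The estimator does not use $\nu$ or $\delta$. In particular, every softmax class (1) satisfies $\mathcal R_n(\mathcal F,H)\lesssim d/n$ for all $H$.*

**Theorem 2 (Main lower bound).** *For all $d$ and $H$, there are a binary softmax class $\mathcal F$ with $d$ parameters and an autoregressive environment such that, for $n\ge d$,*
$$
\mathcal R_n(\mathcal F,H)\ge \frac{d}{128\,n}.
$$
*Moreover, for $\delta<1/4$, every estimator has loss at least $\frac1{16}\min\{1,\log(1/(4\delta))/n\}$ with probability at least $\delta$ under some member of $\mathcal F$.*

Without concavity, the horizon enters the rate.

**Theorem 3 (General classes).** *For binary tokens and all $H\ge1$ and $n\ge d\ge1$,*
$$
\sup_{\mathcal F:\ \mathrm{Pdim}(\mathcal F)\le d}\mathcal R_n(\mathcal F,H)\ \asymp\ \min\Bigl\{1,\ \frac dn\log\frac{2nH}{d}\Bigr\}.
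$$
*The lower bound is attained in autoregressive environments.*

### 3.3 Minimax estimator

For simplicity, take $2n$ trajectories and split them into halves.

**Building the cover.** For each power of two $k\le n$, form $k$ disjoint batches $W_1,\dots,W_k$ of $m=\lfloor n/k\rfloor$ trajectories from the first half. Write $q_\theta(W_b)=\prod_{z\in W_b}p_\theta(z)$. Choose a pilot $\tilde\theta$ that minimizes the integer-valued function
$$
D(\theta)=\max_{\theta'\in\Theta}\#\{b\in[k]:\ q_{\theta'}(W_b)>64\,q_\theta(W_b)\}.
$$
The pilot is used only to guess the true likelihood of each batch. Let $T_b$ be the set of integer powers of two in the interval
$$
\bigl(\,q_{\tilde\theta}(W_b)/128,\ \ 64\,q_{\tilde\theta}(W_b)\,\bigr].
$$
For every $B\subseteq[k]$ and every choice of $t_b\in T_b$ for $b\in B$, consider the closed convex set
$$
\{\theta\in\Theta:\ q_\theta(W_b)\ge t_b\ \text{ for all } b\in B\}. \tag{3}
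$$
Let $\mathcal C_k$ consist of the points of minimum Euclidean norm in the nonempty sets of this form. Since $|T_b|\le13$, we have $|\mathcal C_k|\le14^k$.

**Aggregating.** Put $\mathcal C=\bigcup_k\mathcal C_k$ and $\Delta(\theta)=4\min\{k:\theta\in\mathcal C_k\}$. Then $\sum_{\theta\in\mathcal C}e^{-\Delta(\theta)}\le\sum_{k\ge1}(14e^{-4})^k\le1$. On the second half $Z_1,\dots,Z_n$, compute
$$
S(\theta,\theta')=\sum_{i=1}^n\frac{\sqrt{p_{\theta'}(Z_i)}-\sqrt{p_\theta(Z_i)}}{\sqrt{p_{\theta'}(Z_i)}+\sqrt{p_\theta(Z_i)}}+16\Delta(\theta)-16\Delta(\theta'),
$$
with $0/0=0$. Return
$$
\hat\theta\in\operatorname*{arg\,min}_{\theta\in\mathcal C}\ \max_{\theta'\in\mathcal C}S(\theta,\theta'). \tag{4}
$$

Rule (4) is the $\rho$-estimator of Baraud and Birgé [3]. It replaces the smoothed Bayesian mixture of [6], whose analysis would cost the logarithm of the number of possible responses, which is linear in $H$.

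### 3.4 Examples

The details for these examples are in Appendix B.

**Example 1 (Softmax language models).** Theorem 1 applies to (1) for arbitrary $\phi$ and $\kappa$, such as the representation and output of a frozen network. In the well-specified case, $O((d+\log(1/\delta))/\varepsilon)$ sequences suffice for loss $\varepsilon$.

For binary tokens, the same number suffices to estimate the probability of the final token to mean squared error $\varepsilon$. This is the chain-of-thought objective of [10]. For their logistic class it gives a bound that is linear in the dimension and independent of the length.

**Example 2 (Imitation learning).** Suppose an expert of the form (1) acts in an unknown environment, and the total reward lies in $[0,R]$. From $n$ demonstrations, with probability $1-\delta$, the expected reward of $f_{\hat\theta}$ is within
$$
O\Bigl(R\sqrt{(d+\log(1/\delta))/n}\Bigr)
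$$
of that of the expert. No interaction is required.

**Example 3 (Dynamical systems).** Let $a_h=A\phi(s_h)+\xi_h$, where $s_h$ records the past and $A\in\mathbb R^{r\times r'}$ is unknown. Suppose the noise is independent with a known log-concave density. Then Theorem 1 holds with $d=rr'$. The system may be unstable, and no mixing or moment condition on $\phi$ is needed.

### 3.5 Discussion

**Comparison with entropy and subgraph dimension.** The usual measures of complexity do not explain Theorem 1.

**Fact 1.** *For $H=2^N$, there is a binary softmax model with $d=3$ whose trajectory likelihoods have subgraph dimension at least $N$. Under a suitable prompt distribution, its Hellinger entropy at a fixed constant scale is $\Omega(N)$.*

*Proof.* Choose distinct points $\theta_I$, for $I\subseteq[N]$, on a circle in the plane $\{\theta_3=1\}$. By strict separation, for any $R>0$ there are vectors $u_I$ with $\langle u_I,\theta_I\rangle\le-R$ and $\langle u_I,\theta_{I'}\rangle\ge R$ for $I'\ne I$. Use prompts $i\in[N]$, and index the steps by subsets of $[N]$. At step $I$ of prompt $i$, let the logit of token $1$ be $\langle u_I,\theta\rangle$ if $i\notin I$, and $R\theta_3$ otherwise.

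For large $R$, the all-ones response to prompt $i$ has probability above $0.9$ under $\theta_I$ if $i\in I$, and below $0.1$ otherwise. Hence these $N$ trajectories are shattered. With uniform prompts, (2) gives $\mathsf h^2(P_{\theta_I},P_{\theta_{I'}})\ge0.32\,|I\triangle I'|/N$. A Gilbert–Varshamov packing of the subsets completes the proof. ∎

**On logarithmic factors.** A batch of $m$ trajectories is itself a trajectory of length $mH$, and it still satisfies Assumption 1. A horizon-free method can therefore learn the law of a batch to constant accuracy from $O(d)$ batches. By (2), this means error $O(1/m)$ for one trajectory. This is why Theorem 1 has no factor $\log n$.

**On computation.** The result is statistical. The estimator enumerates exponentially many candidates, and we have not tried to optimize its constants.

## 4 Proofs for main theorems

### 4.1 Technical preliminaries

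**Hellinger aggregation.** The first lemma is the finite-model case of $\rho$-estimation [3, 4]. We include a short proof. It does not use concavity.

**Lemma 1.** *Let $\mathcal C$ index a fixed finite set of $\nu$-densities, with $\sum_{\theta\in\mathcal C}e^{-\Delta(\theta)}\le1$. For each $g\in\mathcal C$ and $u>0$, with probability at least $1-e^{-u}$, rule (4) satisfies*
$$
\mathsf h^2(P,P_{\hat\theta})\le38\,\mathsf h^2(P,P_g)+\frac{256(\Delta(g)+u)}{n}.
$$

*Proof.* Fix $\theta\in\mathcal C$. Put $r=\sqrt p$, $a=\sqrt{p_g}$, $b=\sqrt{p_\theta}$, $c=(a+b)/2$ and $\psi=(b-a)/(a+b)\in[-1,1]$. With norms in $L^2(\nu)$, let $A=\|r-a\|^2$ and $V_\theta=\|a-b\|^2$.

Since $\int\psi c^2=\frac14\int(b^2-a^2)=0$ and $2\psi c=b-a$,
$$
\mathbb E_P\psi=\int\psi\,(r-c)^2+\int(b-a)(r-c).
$$
The first term is at most $\|r-c\|^2=\frac12(A+\|r-b\|^2)-\frac14V_\theta$. The second equals $\frac12(A-\|r-b\|^2)$. Using also $|\psi|a\le|b-a|$, we obtain
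$$
\mathbb E_P\psi\le A-\tfrac14V_\theta,\qquad \mathbb E_P\psi^2\le2\|r-a\|^2+2\|\psi a\|^2\le2A+2V_\theta .
$$
The inequality $e^x\le1+x+x^2$ for $|x|\le1$ now gives
$$
\mathbb E_Pe^{\psi/16}\le\exp\bigl(\tfrac1{16}(\tfrac98A-\tfrac18V_\theta)\bigr).
$$

Set $U=\frac98nA+16\Delta(g)+16u$. By Markov's inequality and a union bound with weights $e^{-\Delta(\theta)}$, with probability at least $1-e^{-u}$,
$$
S(g,\theta)\le U-nV_\theta/8\qquad\text{for all }\theta\in\mathcal C.
$$
On this event, antisymmetry of $S$ and the definition of $\hat\theta$ imply
$$
nV_{\hat\theta}/8-U\le S(\hat\theta,g)\le\max_\theta S(g,\theta)\le U.
$$
Thus $V_{\hat\theta}\le16U/n$. Finally, $\mathsf h^2(P,P_{\hat\theta})\le A+V_{\hat\theta}$ and $A=2\mathsf h^2(P,P_g)$. ∎

**Random convex constraints.** The second lemma combines sample compression [17] with the use of Helly's theorem in scenario optimization [8, 9]. Helly's theorem states that a finite family of convex sets in $\mathbb R^d$ with empty intersection has at most $d+1$ members whose intersection is empty.

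**Lemma 2.** *Let $W_1,\dots,W_k$ be i.i.d. with law $Q$, where $k\ge1024\,d$. Let $w\mapsto K(w)$ be a fixed measurable assignment of closed convex subsets of $\Theta$, and put $\pi(\theta)=Q\{w:\theta\in K(w)\}$. When $\Theta\cap\bigcap_{b\in B}K(W_b)$ is nonempty, call $B$ feasible and let $\theta_B$ be the point of minimum norm in this set.*

*Then, for each $\alpha\in(0,1)$, with probability at least $1-e^{-k/64}$, every feasible $B\subseteq[k]$ with $|B|\ge(\alpha+\frac18)k$ satisfies $\pi(\theta_B)>\alpha$.*

*Proof.* We first show that every feasible $B$ has a subset $B'$ with $|B'|\le d$ and $\theta_{B'}=\theta_B$. This is trivial if $|B|\le d$. Otherwise, consider the sets $K(W_b)$ for $b\in B$, together with the open ball $\{\theta:\|\theta\|<\|\theta_B\|\}$. Their intersection is empty, so some $d+1$ of them have empty intersection. The ball must be among these, because all the other sets contain $\theta_B$. The remaining $d$ sets contain $\theta_B$ and have no common point of smaller norm. Uniqueness of the minimum-norm point proves the claim.

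Now fix $B'$ with $|B'|\le d$ and condition on $(W_b)_{b\in B'}$. Suppose $B'$ is feasible and $\pi(\theta_{B'})\le\alpha$. The number of $b\notin B'$ with $\theta_{B'}\in K(W_b)$ is then stochastically dominated by $\mathrm{Bin}(k,\alpha)$.

If the conclusion of the lemma fails, this number is at least $(\alpha+\frac18)k-d$ for some such $B'$. There are at most $(ek/d)^d$ choices of $B'$. Hoeffding's inequality therefore bounds the failure probability by
$$
(ek/d)^d\exp\bigl(-2k(\tfrac18-\tfrac dk)^2\bigr)\le\exp(0.008k-0.030k)\le e^{-k/64}.\qquad∎
$$

### 4.2 Proof for risk upper bound (Theorem 1)

**Theorem 4 (Quantitative version of Theorem 1).** *Suppose Assumptions 1 and 2 hold, and the estimator is given $2n$ trajectories. For every $\theta^\circ\in\Theta$ and $\delta\in(0,1)$, with probability at least $1-\delta$,*
$$
\mathsf h^2(P,P_{\hat\theta})\le\frac{2512}{n}\max\Bigl\{1024\,d,\ \ 64\log\frac6\delta,\ \ 256\,n\,\mathsf h^2(P,P_{\theta^\circ})\Bigr\}.
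$$

The main step is to show that $\mathcal C_k$ covers the truth.

**Lemma 3.** *Let $1024\,d\le k\le n$ and $m=\lfloor n/k\rfloor$. Suppose that $m\,\mathsf h^2(P,P_{\theta^\circ})\le1/256$ for some $\theta^\circ\in\Theta$. With probability at least $1-3e^{-k/64}$, some $g\in\mathcal C_k$ satisfies $\mathsf h^2(P,P_g)\le3/m$.*

*Proof.* Let $Q=P^{\otimes m}$, with density $q$. Almost surely, $0<q(W_b)<\infty$ for every $b$. Products preserve log-concavity and upper semicontinuity of nonnegative functions, so all superlevel sets of $\theta\mapsto q_\theta(w)$ are closed and convex.

*Step 1: the comparator explains most batches.* Let
$$
N_1=\#\{b:\ q_{\theta^\circ}(W_b)<q(W_b)/4\}.
$$
On the set $\{q_{\theta^\circ}<q/4\}$ we have $q\le4(\sqrt q-\sqrt{q_{\theta^\circ}})^2$. By (2), this set has $Q$-probability at most $8m\,\mathsf h^2(P,P_{\theta^\circ})\le1/32$. Hoeffding's inequality gives $N_1\le k/8$, except with probability $e^{-2k(3/32)^2}\le e^{-k/64}$.

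*Step 2: no parameter overfits many batches.* Let
$$
N_2=\max_{\theta\in\Theta}\#\{b:\ q_\theta(W_b)\ge16\,q(W_b)\}.
$$
Apply Lemma 2 with $K(w)=\{\theta\in\Theta:q_\theta(w)\ge16q(w)\}$ and $\alpha=1/16$. Since $\mathbb E_Q[q_\theta/q]\le1$, Markov's inequality gives $\pi(\theta)\le1/16$ for every $\theta$. On the event of Lemma 2, there is therefore no feasible set of size at least $3k/16$. Hence $N_2\le3k/16$, except with probability $e^{-k/64}$.

*Step 3: the pilot locates many of the true likelihood values.* If $q_{\theta'}(W_b)>64q_{\theta^\circ}(W_b)$ and $b$ is not counted by $N_1$, then $q_{\theta'}(W_b)>16q(W_b)$. Consequently,
$$
D(\tilde\theta)\le D(\theta^\circ)\le N_1+N_2.
$$
Let $B$ be the set of batches on which
$$
q_{\theta^\circ}\ge q/4,\qquad q_{\tilde\theta}<16\,q,\qquad q_{\theta^\circ}\le64\,q_{\tilde\theta}.
$$
These three conditions fail on at most $N_1$, $N_2$ and $D(\tilde\theta)$ batches, respectively. On the events of Steps 1 and 2,
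$$
|B|\ge k-2N_1-2N_2\ge3k/8.
$$

Let $t(w)$ be the unique integer power of two in $(q(w)/8,\,q(w)/4]$, with $t(w)=0$ if $q(w)=0$. On each batch in $B$ we have $q/256\le q_{\tilde\theta}<16q$, and therefore $t(W_b)\in T_b$. The set (3) with this $B$ and $t_b=t(W_b)$ contains $\theta^\circ$. Its minimum-norm point $g$ thus belongs to $\mathcal C_k$.

*Step 4: this candidate generalizes.* The threshold $t(w)$ is a fixed function of $w$ and does not depend on the pilot. We may therefore apply Lemma 2 with $K(w)=\{\theta\in\Theta:q_\theta(w)\ge t(w)\}$ and $\alpha=1/4$. Its conclusion holds for all feasible sets simultaneously, including the random set $B$ of Step 3. Except with a further probability $e^{-k/64}$,
$$
Q\{q_g\ge q/8\}\ge\pi(g)>1/4.
$$
By (2),
$$
e^{-m\,\mathsf h^2(P,P_g)}\ \ge\ \bigl(1-\mathsf h^2(P,P_g)\bigr)^m=\mathbb E_Q\sqrt{q_g/q}\ \ge\ \frac1{4\sqrt8}\ >\ e^{-3}.\qquad∎
$$

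*Proof of Theorem 4.* Let $M$ denote the maximum in the statement, and let $k$ be the power of two with $M\le k<2M$. If $k>n$, the claimed bound exceeds one.

Otherwise, Lemma 3 applies. With probability at least $1-\delta/2$, it provides $g\in\mathcal C$ with $\Delta(g)\le4k$ and $\mathsf h^2(P,P_g)\le3/m\le6k/n$. Condition on the first half of the sample and apply Lemma 1 with $u=\log(2/\delta)\le k/64$. With total probability at least $1-\delta$,
$$
\mathsf h^2(P,P_{\hat\theta})\le(228+1024+4)\frac kn\le\frac{2512\,M}{n}.\qquad∎
$$

To obtain Theorem 1, choose $\theta^\circ$ within $1/n$ of the infimum and use halves of size $\lfloor n/2\rfloor$ (the case $n=1$ is trivial). The estimator is the same for all $\delta$, so integrating the tail gives the bound in expectation.

### 4.3 Proof for risk lower bound (Theorem 2)

Draw the prompt $x$ uniformly from $[d]$. Let the first token have logit $\theta_x$, and let all later tokens have logit zero. For $v\in(0,1/4]$, choose $\beta$ with $\mathsf h^2(\mathrm{Ber}(1/2),\mathrm{Ber}(\sigma(\beta)))=v$. This is possible because $1/4<1-1/\sqrt2$. For $\theta,\theta'\in\{0,\beta\}^d$,
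$$
\mathsf h^2(P_\theta,P_{\theta'})=\frac vd\,\#\{x:\theta_x\ne\theta'_x\}.
$$
Replacing any estimate by the nearest of these laws multiplies its loss by at most four.

Take $v=d/(8n)$. For neighbouring parameters, the $n$-sample laws have affinity $(1-v/d)^n\ge7/8$, and hence total variation at most $1/2$. Under the uniform prior, each coordinate is therefore misidentified with probability at least $1/4$. This is Assouad's argument [21], and it gives risk at least $v/16=d/(128n)$.

For the second claim, compare $\theta=0$ with $\theta=(\beta,\dots,\beta)$, taking $v=\frac14\min\{1,\log(1/(4\delta))/n\}$. For any test between two laws, one of the two error probabilities is at least a quarter of their squared affinity [21]. Here that quantity is $\frac14(1-v)^{2n}\ge\frac14e^{-4nv}\ge\delta$. An estimate with loss below $v/4$ identifies the correct law, which proves the claim. ∎

## 5 On the performance of maximum likelihood

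The standard way to fit (1) is to minimize the next-token logarithmic loss, that is, to maximize $\prod_ip_\theta(Z_i)$. This is a convex problem, and for finite classes it is horizon-free [11]. Nevertheless, it can fall far short of Theorem 1.

**Theorem 5 (MLE lower bound).** *For every $H\ge8$ and $n\ge3$, there is a well-specified binary softmax model with $d=2$, in an autoregressive environment, with the following property. With probability at least $1/22$, the maximum likelihood estimator exists, is unique, and satisfies*
$$
\mathsf h^2(P,P_{\hat\theta_{\mathrm{MLE}}})\ge\frac1{75}\min\Bigl\{1,\ \frac{H}{11n}\Bigr\}^2.
$$

The proof is in Appendix C. The loss is thus bounded below by a constant throughout the range $n\le H$, whereas the estimator of Section 3.3 has risk $O(1/n)$.

In the example, a single long trajectory can be overfitted enough to outweigh all the others. Step 2 of Lemma 3 limits how many batches can be overfitted, but it places no limit on the gain from any one of them. This is why our pilot counts batches instead of adding their log-likelihoods. The features in the example are exponentially large, as they must be in view of the rate $d\log(nHB)/n$ for bounded logits.

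## 6 Related work

### 6.1 Density estimation

The theory relating Hellinger entropy to minimax risk is due to Le Cam [15], Birgé [7], and Yang and Barron [23]. Bilodeau, Foster and Roy [6] extended it to unknown covariate distributions by aggregating over empirical covers. The upper bound in Theorem 3 follows their method closely, with trajectories as the sampling units. Theorem 1 retains their two stages but needs a different cover.

The theory of $\rho$-estimation [3, 4] gives robust rates for models of finite subgraph dimension, and Baraud and Chen [5] apply it to regression in exponential families. Ashtiani et al. [2] also learn distributions by selecting from a list generated by the sample.

### 6.2 Autoregressive and imitation learning

The results of [1, 12, 14, 16] concern deterministic generators. Theorem 3 shows that their independence of the horizon does not extend to all stochastic classes of finite dimension, and Theorem 1 shows that it does extend to log-concave ones.

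Foster, Block and Misra [11] established the role of trajectory-level Hellinger distance in imitation learning. Doron-Arad, Mehalel and Mossel [10] compare one-step, chain-of-thought and end-to-end supervision for stochastic generators, and their logistic analysis is the closest predecessor of Example 1. Rohatgi et al. [19] use $\rho$-estimation to obtain constant approximation factors under misspecification, and they identify computational obstacles to doing so. See also [13] on error amplification for proper learners in the logistic model.

For dynamical systems, [20, 22] study prediction and parameter recovery from many trajectories. These are different objectives from ours, and they require conditions on the process.

### 6.3 Convex constraints and batching

The bound of $d$ on the number of constraints that determine a convex program is central to scenario optimization [8], including its version with discarded constraints [9]. Comparing hypotheses by counting batches is the idea behind median-of-means tournaments [18]. What we add is the use of these tools to guess the unknown likelihood values of the observed batches. Rounding those values to a fixed grid produces independent convex constraints, to which Helly's theorem can be applied a second time.

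## 7 Conclusion

Stochastic autoregressive models with $d$ parameters and log-concave likelihood can be learned at the rate $d/n$, however long their outputs are. This rate is optimal. Over general binary classes of pseudo-dimension $d$, an additional factor $\log(2nH/d)$ is unavoidable, and maximum likelihood can lose a polynomial factor in $H$ even in the concave case.

We leave open whether the rate $d/n$ can be attained in polynomial time for well-specified softmax models, and which nonconcave classes admit horizon-free rates.

## Appendix A. Proofs for general classes (Theorem 3)

**Upper bound.** Up to constants, it suffices to treat $2n$ trajectories with $n\ge d$. Let $f^*\in\mathcal F$ be the truth, and put $J=\lceil nH/d\rceil$. The *pattern* of $f$ at a state $s$ is $(\mathbf 1\{f(s)\ge j/J\})_{j\in[J]}$. By Sauer's lemma, the number of joint patterns on any $2nH$ states is at most $\Pi=(2enHJ/d)^d$, and $\log\Pi\lesssim d\log(2nH/d)$.

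Let $\mathcal C$ contain one member of $\mathcal F$ for each joint pattern on the states of the first half. Let $g\in\mathcal C$ represent $f^*$. Call a trajectory *bad* for $f$ if $f$ and $f^*$ have different patterns at one of its states.

Condition on the $2n$ trajectories, arranged in $n$ pairs with one member from each half, and swap each pair at random. A joint pattern with $t$ bad trajectories has none of them in the first half with probability at most $2^{-t}$. The expected number of trajectories in the second half that are bad for $g$ is therefore at most
$$
\sum_{t\ge1}\min\{1,\Pi2^{-t}\}\le\log_2\Pi+2.
$$
Since $g$ depends only on the first half, $\mathbb E\,P_{f^*}(\text{bad for }g)\le(\log_2\Pi+2)/n$.

Now run $f^*$ and $g$ with the same environment transitions and maximally coupled tokens, until they first differ. The probability that they first differ at a state where their patterns agree is at most $H/J\le d/n$. If they first differ at any other state, then the trajectory of $f^*$ is bad for $g$. By (2),
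$$
\mathbb E\,\mathsf h^2(P_{f^*},P_g)\le\frac{d+\log_2\Pi+2}{n}.
$$
Apply Lemma 1 on the second half with $\Delta\equiv\log\Pi$, and integrate over $u$. Together with $\mathsf h^2\le1$, this gives the upper bound.

**Lower bound.** Prompts are pairs $(x,r)\in[d]\times\mathbb N$. For $j=(j_1,\dots,j_d)\in(\mathbb N^2)^d$, define $f_j$ as follows. At step $h$ of prompt $(x,r)$, it emits $1$ with certainty if $(r,h)=j_x$, and it emits a fair bit otherwise.

Two states with the same $x$ either always receive equal values or never both receive the value $1$. No such pair can be shattered, so the class has pseudo-dimension at most $d$.

Put $u=n/d$, $L=\log_2(2uH)$ and $R=\lceil16\max\{1,u/L\}\rceil$. Then $\log_2(RH)\ge4$. Also,
$$
\log_2(RH)\ge3+L-\log_2L\ge L/2,
$$
so $R\log_2(RH)\ge8u$.

Draw prompts uniformly from $[d]\times[R]$, and draw the $j_x$ independently and uniformly from $[R]\times[H]$. If $j_x\ne j'_x$, then either one prompt has conditional squared Hellinger distance $1/2$, or two prompts each have $1-1/\sqrt2$. In both cases the total is at least $1/2$, so
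$$
\mathsf h^2(P_{f_j},P_{f_{j'}})\ge\frac{\#\{x:j_x\ne j'_x\}}{2dR}.
$$

Compare $f_j$ with the policy in which the forced token for $x$ is replaced by a fair bit. The relative entropy is $1/(dR)$ bits per trajectory. The mutual information between $j_x$ and the sample is therefore at most $u/R$ bits, even given the other coordinates. By Fano's inequality, every estimate of $j_x$ is wrong with probability at least
$$
1-\frac{u/R+1}{\log_2(RH)}\ge\frac12.
$$
Projecting an arbitrary estimate onto the nearest $P_{f_j}$ costs a factor of at most four. The risk is thus at least
$$
\frac1{16R}\ge\frac1{272}\min\{1,L/u\}.\qquad∎
$$

## Appendix B. Proofs for examples

*Example 1.* If $\kappa(a\mid s)>0$, then $\log f_\theta(a\mid s)$ is an affine function minus a log-sum-exp function, so it is concave and continuous. If $\kappa(a\mid s)=0$, then $f_\theta(a\mid s)$ vanishes for all $\theta$. Taking products verifies Assumption 1.

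For a fixed prompt, the probabilities of the final token under two policies differ by at most the total variation between the conditional trajectory laws. Squaring, applying (2) and averaging over prompts bounds the mean squared error by $2\mathsf h^2(P,P_{\hat\theta})$. ∎

*Example 2.* The expected rewards differ by at most $R\cdot\mathrm{TV}(P,P_{\hat\theta})\le\sqrt2R\,\mathsf h(P,P_{\hat\theta})$. Apply Theorem 1. ∎

*Example 3.* Take the upper semicontinuous version $\varphi$ of the noise density. Each factor $A\mapsto\varphi(a_h-A\phi(s_h))$ is the composition of $\varphi$ with an affine map. It is therefore log-concave and upper semicontinuous, and so is the product. ∎

## Appendix C. Proof for the performance of the MLE (Theorem 5)

Write tokens as $a\in\{-1,+1\}$ and let $f_\theta(a\mid s)=\sigma(a\langle\theta,\phi(s)\rangle)$. The true parameter is $0$, so all tokens are fair and independent. There are two prompts.

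- The *common* prompt has probability $1-1/n$. Its feature is $(0,1)$ at the first step and zero afterwards.
- The *rare* prompt has probability $1/n$. Its feature at step $h$ is $\phi_h=3^h(1,-c_{h-1})$, where $c_h=\sum_{i\le h}a_i3^{-i}$.

Consider the event on which all of the following hold:

1. exactly one of the $n$ prompts is rare;
2. the rare trajectory has at least $H/4$ tokens of each sign;
3. the number $N_+$ of common trajectories whose first token is $+1$ satisfies $(n-1)/2\le N_+\le n-2$.

The first condition has probability at least $1/e$. Given it, the other two are independent. The second has probability at least $1-4/H\ge1/2$ by Chebyshev's inequality, and the third has probability at least $1/2-2^{1-n}\ge1/4$. The event thus has probability at least $1/(8e)>1/22$.

On this event the observed features span $\mathbb R^2$, so the log-likelihood is strictly concave. It also tends to $-\infty$ along every ray from the origin. If the direction has a nonzero second coordinate, this follows from the common trajectories, and otherwise it follows from the rare one. Hence there is a unique maximizer $\hat\theta$.

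Let $v=(c_H,1)$, computed from the rare trajectory. Its margins are
$$
m_h=a_h\langle v,\phi_h\rangle=1+a_h\sum_{i>h}a_i3^{h-i}\in[1/2,3/2].
$$
Write $\hat\theta=\hat\theta_2v+(w,0)$. The derivative of the log-likelihood at $\hat\theta$ in direction $v$ vanishes:
$$
0=\sum_{h=1}^Hm_h\,\sigma\bigl(-\hat\theta_2m_h-a_h3^hw\bigr)+N_+-(n-1)\sigma(\hat\theta_2).
$$
Suppose $|\hat\theta_2|\le1$. Every summand is positive, and at least $H/4$ indices satisfy $a_hw\le0$. The sum is therefore at least $H\sigma(-3/2)/8$. Since $\sigma$ is $\frac14$-Lipschitz, the remaining terms are at least $-n|\hat\theta_2|/4$. It follows that
$$
|\hat\theta_2|\ge\frac{H\sigma(-3/2)}{2n}\ge\frac{H}{11n}.
$$
In all cases, then, $|\hat\theta_2|\ge\min\{1,H/(11n)\}$.

Finally, $|\sigma(t)-1/2|\ge\min\{1,|t|\}/5$. Keeping only the contribution of the common prompt and using (2),
$$
\mathsf h^2(P,P_{\hat\theta})\ge\Bigl(1-\frac1n\Bigr)\frac{(\sigma(\hat\theta_2)-1/2)^2}{2}\ge\frac1{75}\min\Bigl\{1,\frac H{11n}\Bigr\}^2.\qquad∎
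$$
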